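\documentclass[peerreview,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,bbm}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{rem}{\bf Remark}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\one{\mathbbm{1}}
\def\M{\mathsf{M}}
\def\D{\mathsf{D}}
\def\EKL{\mathsf{E}_{\mathrm{KL}}}
\def\ETV{\mathsf{E}_{\mathrm{TV}}}
\def\bY{\mathbf{Y}}
\def\bL{\mathbf{L}}
\def\bN{\mathbf{N}}
\def\ii{\mathrm{i}}
\def\Var{\mathrm{Var}}

\begin{document}
\allowdisplaybreaks
\title{A Short Proof of the Exact Order of Soft Covering via Two-Sided One-Shot Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yassaee determined, up to constant factors, the expected relative entropy and the expected total variation distance in the soft covering lemma, for i.i.d.\ codebooks and memoryless channels on general alphabets. This paper gives a short, self-contained proof of both results. For the relative entropy, the chain rule for mutual information shows that the standard one-shot upper bound is tight within a factor of two. For the total variation distance, one value of a characteristic function gives a lower bound in terms of the truncated second moment that appears in the standard upper bound. In each problem, one change of measure then evaluates both bounds. The argument uses neither Poissonization nor the Berry--Esseen theorem. It also identifies the necessary and sufficient form of a regularity condition that is implicit in the original statements.
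\end{abstract}

\section{Introduction}
The performance of a random code can be determined at two levels of precision.
\begin{enumerate}
\item The \emph{exact exponent} ignores sub-exponential factors. On finite alphabets it can usually be found by counting types.
\item The \emph{exact order} ignores only constant factors. Its prototype is the theorem of Bahadur and Rao \cite{BR}. For channel coding, see Altu\u{g} and Wagner \cite{AW}.
\end{enumerate}

For the soft covering lemma \cite{wyner,HV,cuff}, exact exponents on finite alphabets were found in \cite{parizi,YuTan,yagli}. Recently Cheng, Gao, Li and Qiu \cite{CGLQ} obtained the exponent for finite-dimensional classical-quantum channels from Rosenthal inequalities. The exact order, under both relative entropy and total variation (TV) distance, is due to Yassaee \cite{yassaee}, whose proof is the only one we know of. Most of that proof concerns the ensemble converse. Following \cite{yagli}, it makes the codebook size Poisson and bounds the cost of doing so. It then isolates some of the codewords by thinning and applies inequalities for third and fourth moments. For non-singular channels, it also needs a conditional Berry--Esseen estimate on a typical set of outputs.

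We show that these steps can be dropped. The usual one-shot upper bounds \cite{hayashi06,hayashi11,cuff} have converses that hold for a fixed codebook size and take a few lines each. After a change of measure, it remains to estimate the probability that a centered random walk lies in a bounded window, and one Fourier integral does this in every case. The tilted distributions and the truncation level are those of \cite{yassaee}. Our contribution is the shorter route from them to the result, and no statement of \cite{yassaee} is assumed.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:results} proves the one-shot bounds and states the exact orders. Sections \ref{sec:converse} and \ref{sec:ach} derive the ensemble converse and the achievability. The appendices treat the optimal parameters and the regularity condition.

\section{Notations and Definitions}\label{sec:notation}
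Alphabets are standard Borel spaces, logarithms are natural, and $[x]_+=\max\{x,0\}$. Boldface marks $n$-letter quantities. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $P_{XY}$ and the rate, but not on $n$.

\begin{definition}{\bf Likelihood ratio.} \it
Let $(X,Y)\sim P_{XY}$ with $I(X;Y)<\infty$, and let $\imath(x;y)=\log\frac{\mathrm{d}P_{XY}}{\mathrm{d}(P_X\times P_Y)}(x,y)$. For $(\widetilde X,Y)\sim P_X\times P_Y$, put $L:=\exp(\imath(\widetilde X;Y))$. Thus $L\ge0$ and $\e[L|Y]=1$.
\end{definition}

\begin{definition}{\bf Generating functions.} \it
For $\tau\ge0$ and $0\le\rho<1$, let
\[
\Lambda(\tau):=\log\e[e^{\tau\imath(X;Y)}]=\log\e[L^{1+\tau}],\qquad
N_\rho(y):=\e\big[L^{\frac1{1-\rho}}\big|Y=y\big]^{1-\rho},\qquad
G(\rho):=\log\e[N_\rho(Y)].
\]
By Jensen's inequality, $N_\rho\ge1$. In terms of the $\alpha$-mutual information \cite{verdu}, $G(\rho)=\rho I_{\frac1{1-\rho}}(X;Y)$.
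\end{definition}

\subsection{Problem Statement}
A codebook $X(1),\dots,X(\M)$ is drawn i.i.d.\ from $P_X$. Sending a uniformly chosen codeword produces the output distribution $\mathsf{P}_Y=\frac1\M\sum_kP_{Y|X=X(k)}$. Take $Y\sim P_Y$ independent of the codebook, and put
\[
L_k:=\exp(\imath(X(k);Y)),\qquad T:=\frac1\M\sum_{k=1}^{\M}L_k=\frac{\mathrm{d}\mathsf{P}_Y}{\mathrm{d}P_Y}(Y).
\]
Given $Y$, the $L_k$ are i.i.d.\ copies of $L$. The two quantities of interest are
\[
\D:=\e[D(\mathsf{P}_Y\|P_Y)]=\e[T\log T],\qquad
\Delta:=\e[\|\mathsf{P}_Y-P_Y\|]=\tfrac12\e[|T-1|].
\]
We write $\D_n$ and $\Delta_n$ when $P_{XY}$ is replaced by $P_{XY}^{\otimes n}$ and $\M=\lceil e^{nR}\rceil$.

\section{One-Shot Bounds and the Exact Order}\label{sec:results}
\subsection{Two-sided one-shot bounds}
\begin{thm}\it\label{thm:os-kl}
For $\M\ge2$, let $U:=\e\big[L\log\big(1+\frac{L-1}{\M}\big)\big]$. Then $\frac12U\le\D\le U$.
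\end{thm}

\begin{thm}\it\label{thm:os-tv}
For a positive threshold $\theta=\theta(Y)$, let
\[
u:=\M\,\e\big[(L/\theta)\one\{L>\theta\}\,\big|\,Y\big],\qquad
v:=\M\,\e\big[(L/\theta)^2\one\{L\le\theta\}\,\big|\,Y\big].
\]
Then
\begin{equation}\label{eq:os-up}
\Delta\le\e\Big[\frac{\theta}{\M}\Big(u+\frac12\sqrt v\Big)\Big].
\end{equation}
If $\theta\ge2$, then also
\begin{equation}\label{eq:os-low}
\Delta\ge\frac1{14}\e\Big[\frac{\theta}{\M}\min\{1,v\}\Big]-\frac17\e\Big[\frac1\theta\Big].
\end{equation}
\end{thm}

\begin{rem}
Both upper bounds are known \cite{hayashi06,hayashi11,cuff}, and we include their proofs for completeness. The lower bound in Theorem \ref{thm:os-kl} rests on the textbook superadditivity of mutual information over independent inputs. The bound \eqref{eq:os-low} is an elementary form of the principle that truncated moments govern the mean absolute value of an i.i.d.\ sum, see Klass \cite{klass}. Estimating absolute moments through characteristic functions is also classical \cite{vBE}.
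\end{rem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:os-kl}]
Let $\overline T:=\e[T|X(1),Y]=1+(L_1-1)/\M$. By symmetry and Jensen's inequality,
\[
\D=\e[L_1\log T]\le\e[L_1\log\overline T]=U.
\]
For the lower bound, let $\widehat Y$ be the channel output when a uniformly chosen codeword is sent. Its marginal is $P_Y$. Relative to $P_Y$, it has density $T$ given the codebook and density $\overline T$ given $X(1)$. Since the codewords are independent, the chain rule gives
\[
\D=I\big(X(1),\dots,X(\M);\widehat Y\big)\ge\sum_{k=1}^{\M}I\big(X(k);\widehat Y\big)=\M\,\e[\overline T\log\overline T].
\]
As $L_1=\M\overline T-\M+1$, it follows that $2\D-U\ge\e[f(\overline T)]$, where $f(t):=(\M t+\M-1)\log t$. On the range $t\ge1-1/\M$ of $\overline T$, we have $f''(t)=(\M t-\M+1)/t^2\ge0$. Hence $\e[f(\overline T)]\ge f(1)=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:os-tv}]
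Let $H:=\sum_k(L_k-1)/\theta$, so that $\Delta=\frac12\e[\frac\theta\M|H|]$. We bound the mean of $|H|$ for a fixed value of $Y$, and omit the conditioning.

Split each $L_k$ according to whether it exceeds $\theta$, and center the two parts. The large parts contribute at most $2u$ to $\e[|H|]$. The contribution of the small parts to $H$ has variance at most $v$. Thus $\e[|H|]\le2u+\sqrt v$, which gives \eqref{eq:os-up}.

Next let $\phi:=\e[e^{\ii L/\theta}]$. Since $|H|\ge|1-e^{\ii H}|$, we have $\e[|H|]\ge1-|\e[e^{\ii H}]|=1-|\phi|^{\M}$. Moreover,
\begin{align}
1-|\phi|^2=\e\Big[1-\cos\frac{L_1-L_2}{\theta}\Big]
&\ge\frac1{3\theta^2}\e\big[(L_1-L_2)^2\one\{L_1\le\theta,\,L_2\le\theta\}\big]\label{eq:cf1}\\
&=\frac2{3\theta^2}\Big(\p[L\le\theta]\,\e[L^2\one\{L\le\theta\}]-\e[L\one\{L\le\theta\}]^2\Big)\nonumber\\
&\ge\frac1{3\M}\Big(v-\frac{2\M}{\theta^2}\Big),\label{eq:cf2}
\end{align}
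where
\begin{itemize}
\item \eqref{eq:cf1} uses $1-\cos x\ge x^2/3$ for $|x|\le1$,
\item \eqref{eq:cf2} uses $\e[L]=1$ and Markov's inequality $\p[L>\theta]\le1/\theta\le1/2$.
\end{itemize}
With $s:=[v-2\M/\theta^2]_+$, we get $|\phi|^{\M}\le e^{-s/6}$. Since $1-e^{-s/6}$ is concave and increasing, and $1-e^{-1/6}>1/7$,
\[
\e[|H|]\ge1-e^{-s/6}\ge\frac17\min\{1,s\}\ge\frac17\Big(\min\{1,v\}-\frac{2\M}{\theta^2}\Big).
\]
Multiplying by $\theta/(2\M)$ and averaging over $Y$ gives \eqref{eq:os-low}.
\end{IEEEproof}

\subsection{The exact order for relative entropy}
From now on we make the assumptions of \cite{yassaee}: $R>I(X;Y)>0$, and $\Lambda(\tau)<\infty$ for some $\tau>0$. Each of the two problems has a tilted law $Q$ of the pair $(\widetilde X,Y)$ and a statistic $Z$. We call the problem \emph{regular} if
\begin{equation}\label{eq:reg}
\e_Q[Z]=R\qquad\text{and}\qquad\e_Q[Z^2]<\infty.
\end{equation}
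For the relative entropy, let $\tau^*$ attain $\EKL:=\max_{0\le\tau\le1}\{\tau R-\Lambda(\tau)\}$, and set
\begin{equation}\label{eq:tilt-kl}
Z:=\log L,\qquad\frac{\mathrm{d}Q}{\mathrm{d}(P_X\times P_Y)}:=L^{1+\tau^*}e^{-\Lambda(\tau^*)}.
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 2]{yassaee}}]\it\label{thm:kl}
If $\tau^*<1$, assume \eqref{eq:reg}. Then
\[
\D_n=\begin{cases}\Theta\big(n^{-1/2}e^{-n\EKL}\big),&\tau^*<1,\\ \Theta\big(e^{-n\EKL}\big),&\tau^*=1.\end{cases}
\]
\end{thm}

\subsection{The exact order for TV distance}
Let $\rho^*$ attain $\ETV:=\max_{0\le\rho\le1/2}\{\rho R-G(\rho)\}$, and set
\begin{equation}\label{eq:tilt-tv}
Z:=\frac1{1-\rho^*}\log\frac{L}{N_{\rho^*}(Y)},\qquad
\frac{\mathrm{d}Q_{\widetilde X|Y}}{\mathrm{d}P_X}:=e^Z,\qquad
\frac{\mathrm{d}Q_Y}{\mathrm{d}P_Y}:=N_{\rho^*}\,e^{-G(\rho^*)}.
\end{equation}

\begin{definition}\it
The channel is singular if $\Var[\imath(X;Y)|Y]=0$ almost surely, and non-singular otherwise.
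\end{definition}
The laws $Q$ and $P_{XY}$ have the same null sets. So the channel is singular exactly when $Z$ is $Q$-a.s.\ a function of $Y$.

\begin{thm}[{cf.\ \cite[Theorem 3]{yassaee}}]\it\label{thm:tv}
If $\rho^*<\frac12$, assume \eqref{eq:reg}. Then
\[
\Delta_n=\begin{cases}
\Theta\big(n^{-1/2}e^{-n\ETV}\big),&\rho^*<\frac12,\ \text{singular channel},\\
\Theta\big(n^{-(1-\rho^*)/2}e^{-n\ETV}\big),&\rho^*<\frac12,\ \text{non-singular channel},\\
\Theta\big(e^{-n\ETV}\big),&\rho^*=\frac12.
\end{cases}
\]
\end{thm}

\begin{rem}{\it The regularity condition loses no generality.}
Condition \eqref{eq:reg} is not in the statements of \cite{yassaee}. It is used in their proofs, which set a derivative to zero and apply the Berry--Esseen theorem under $Q$. By Lemma \ref{le:opt} below, it is automatic whenever $\Lambda(1)<\infty$, since $G(\frac12)\le\frac12\Lambda(1)$. This includes all finite alphabets. Appendix \ref{apx:nec} shows that it can fail for heavy-tailed $\imath$, and that the corresponding formula is false whenever it fails. Theorems \ref{thm:kl} and \ref{thm:tv} therefore cover every case in which the formulas of \cite{yassaee} hold.
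\end{rem}

\section{Analysis of the Ensemble Converse}\label{sec:converse}
In either problem, $Q$ also denotes the $n$-fold product of the tilted law, $Z_1,\dots,Z_n$ are the per-letter copies of $Z$, and
\[
S_n:=\sum_{j=1}^n(Z_j-R).
\]

\subsection{The tilted random walk}
The first lemma lists consequences of the optimality of $\tau^*$ and $\rho^*$. On finite alphabets they amount to the first-order condition at the maximizer and the central limit theorem. Appendix \ref{apx:opt} proves them for general alphabets.

\begin{lem}\it\label{le:opt}
The maximizers exist and are positive, $\EKL<R$, and $\ETV<R/2$.
\begin{enumerate}
\item If $\tau^*<1$ (resp.\ $\rho^*<\frac12$), then $Z$ is not $Q$-a.s.\ constant. If in addition $\Lambda$ (resp.\ $G$) is finite at some point to the right of the maximizer, then \eqref{eq:reg} holds.
\item If $\tau^*=1$ (resp.\ $\rho^*=\frac12$), then $Q[S_n\le0]=\Omega(1)$.
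\end{enumerate}
\end{lem}

All the polynomial factors come from the next lemma. It is a weak local limit theorem, and its proof is the classical smoothing argument, cf.\ \cite{shepp,stone,esseen}.

\begin{lem}\it\label{le:local}
Let $S_n$ be a sum of $n$ i.i.d.\ vectors in $\mathbb{R}^d$ with mean zero and a finite, invertible covariance matrix. Let $g$ be measurable, with $0\le g(z)\le Ce^{-c|z|}$ for some $C,c>0$.
\begin{enumerate}
\item $\e[g(S_n-x)]=O(n^{-d/2})$, uniformly in $x$.
\item If $d=1$, $x_n=o(\sqrt n)$, and $g$ is bounded away from zero on each interval $[-h,0]$, then $\e[g(S_n-x_n)]=\Theta(n^{-1/2})$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $\varphi$ be the characteristic function of one step. By its second-order expansion, there are $\epsilon>0$ and $\delta\in(0,1]$ such that $|\varphi(t)|\le e^{-\epsilon|t|^2}$ on $[-2\delta,2\delta]^d$. The triangular density $w(t):=\prod_j\frac1{2\delta}[1-\frac{|t_j|}{2\delta}]_+$ has Fourier transform $K(z)=\prod_j\big(\frac{\sin\delta z_j}{\delta z_j}\big)^2$. Hence
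\begin{equation}\label{eq:fejer}
n^{d/2}\,\e[K(S_n-x)]=\int w\Big(\frac t{\sqrt n}\Big)\,\varphi\Big(\frac t{\sqrt n}\Big)^n e^{-\ii t\cdot x/\sqrt n}\,\mathrm{d}t,
\end{equation}
and the integrand is dominated by $w(0)e^{-\epsilon|t|^2}$. The kernel $K$ is nonnegative, and it is bounded away from zero on $[0,1]^d$. So $S_n$ lies in any translate of the unit cube with probability $O(n^{-d/2})$, uniformly in the translate. Summing over cubes gives item 1.

For item 2, take $x=x_n-h$ with $h\ge1$ fixed. By dominated convergence, \eqref{eq:fejer} tends to $\lambda:=w(0)\sqrt{2\pi/\Var[S_1]}$, which does not depend on $h$. We have $K(z)\le\min\{1,(\delta z)^{-2}\}$. Summing over unit intervals again, the event $|S_n-x|>h$ contributes at most $C'/h$ to the left side of \eqref{eq:fejer}, with $C'$ independent of $n$ and $h$. For $h>2C'/\lambda$, this leaves
\[
\liminf_{n\to\infty}\sqrt n\,\p[-2h\le S_n-x_n\le0]\ge\lambda/2,
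\]
and item 2 follows.
\end{IEEEproof}

\subsection{Change of measure for relative entropy}
Let $\bL$ be the $n$-letter likelihood ratio, and let $J:=\e[\bL\log(1+\bL/\M)]$. Since
\[
\Big(1-\frac1\M\Big)\Big(1+\frac\bL\M\Big)\le1+\frac{\bL-1}{\M}\le1+\frac\bL\M,
\]
we have $J-2/\M\le U\le J$. Theorem \ref{thm:os-kl} then gives
\begin{equation}\label{eq:kl-sandwich}
\tfrac12J-\M^{-1}\le\D_n\le J.
\end{equation}
The term $\M^{-1}$ is negligible, because $\EKL<R$. Put $W:=\log(\bL/\M)=S_n-x_n$, where $x_n=\log\M-nR\in[0,\log2]$. By \eqref{eq:tilt-kl},
\begin{equation}\label{eq:kl-tilted}
J=\M^{-\tau^*}e^{n\Lambda(\tau^*)}\,\e_Q[g_0(W)],\qquad g_0(z):=e^{-\tau^*z}\log(1+e^z).
\end{equation}
The factor before the expectation is $\Theta(e^{-n\EKL})$.

{\bf Case I: $\tau^*<1$.} The function $g_0$ is positive and continuous, and it decays exponentially in both directions. Lemma \ref{le:local} gives $\e_Q[g_0(W)]=\Theta(n^{-1/2})$.

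{\bf Case II: $\tau^*=1$.} Now $g_0\ge\log2$ on $(-\infty,0]$, and $W\le S_n$. Lemma \ref{le:opt} gives $\e_Q[g_0(W)]=\Omega(1)$.

This proves the lower bounds in Theorem \ref{thm:kl}.

\subsection{Change of measure for TV distance}
Write $\rho=\rho^*$ and $\bN:=\prod_{j=1}^nN_\rho(Y_j)\ge1$. We apply Theorem \ref{thm:os-tv} with
\[
\theta:=\bN\cdot(\M/b)^{1-\rho},\qquad
b:=\begin{cases}\sqrt n,&\text{if $\rho<\frac12$ and the channel is non-singular},\\1,&\text{otherwise.}\end{cases}
\]
For large $n$ we have $\theta\ge\sqrt\M\ge2$. Put $W:=S_n-x_n$, where now $x_n:=\log(\M/b)-nR=O(\log n)$. By \eqref{eq:tilt-tv}, $\bL/\theta=e^{(1-\rho)W}$, and the tilted law of the input given $\bY$ has density $(\M/b)e^W$ relative to $P_X^{\otimes n}$. Therefore
\begin{align}
u&=b\,\e_Q[g_1(W)|\bY],&g_1(z)&:=e^{-\rho z}\one\{z>0\},\label{eq:u}\\
v&=b\,\e_Q[g_2(W)|\bY],&g_2(z)&:=e^{(1-2\rho)z}\one\{z\le0\}.\label{eq:v}
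\end{align}
The weight $\theta/\M$ in Theorem \ref{thm:os-tv} is proportional to the density of the tilted law of $\bY$. That is, for every $f\ge0$,
\begin{equation}\label{eq:weight}
\e\Big[\frac\theta\M f(\bY)\Big]=\mathsf{A}_n\,\e_Q[f(\bY)],\qquad
\mathsf{A}_n:=b^{-(1-\rho)}\M^{-\rho}e^{nG(\rho)}=\Theta\big(b^{-(1-\rho)}e^{-n\ETV}\big).
\end{equation}
Thus \eqref{eq:os-low} gives
\[
\Delta_n\ge\tfrac1{14}\mathsf{A}_n\,\e_Q[\min\{1,v\}]-\M^{-1/2}.
\]
The last term is negligible, because $\ETV<R/2$. It remains to bound $\e_Q[\min\{1,v\}]$ from below.

{\bf Case I: $\rho<\frac12$, singular channel.} Here $b=1$, so $v\le1$. By Lemma \ref{le:local}, $\e_Q[\min\{1,v\}]=\e_Q[g_2(W)]=\Theta(n^{-1/2})$.

{\bf Case II: $\rho<\frac12$, non-singular channel.} Here $b=\sqrt n$, so $\mathsf{A}_n$ already has the claimed order, and Lemma \ref{le:local} gives $\e_Q[v]=\Theta(1)$. Under $Q$, let $Z'$ be a conditionally independent copy of $Z$ given $Y$, and form $W'$ from such copies as $W$ is formed from the $Z_j$. Since $Z$ is not a function of $Y$,
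\[
0\le\mathrm{Cov}_Q[Z,Z']=\Var_Q\big[\e_Q[Z|Y]\big]<\Var_Q[Z].
\]
So $(Z,Z')$ has an invertible covariance matrix, and Lemma \ref{le:local} with $d=2$ gives\footnote{A two-dimensional concentration estimate plays a similar role for non-singular channels in the coding problem \cite{AW}.}
\[
\e_Q[v^2]=n\,\e_Q[g_2(W)g_2(W')]=O(1).
\]
By the Cauchy--Schwarz inequality,
\[
\e_Q[\min\{1,v\}]\ge\e_Q\Big[\frac v{1+v}\Big]\ge\frac{\e_Q[v]^2}{\e_Q[v]+\e_Q[v^2]}=\Omega(1).
\]

{\bf Case III: $\rho=\frac12$.} Here $v=Q[W\le0|\bY]$ and $W\le S_n$. By Lemma \ref{le:opt}, $\e_Q[\min\{1,v\}]\ge Q[S_n\le0]=\Omega(1)$.

This proves the lower bounds in Theorem \ref{thm:tv}.

\section{Analysis of the Achievability}\label{sec:ach}
The identities of the previous section also evaluate the upper bounds.

\subsection{Relative entropy}
By \eqref{eq:kl-sandwich} and \eqref{eq:kl-tilted}, $\D_n\le e^{-n\EKL}\,\e_Q[g_0(W)]$. If $\tau^*<1$, the expectation is $O(n^{-1/2})$ by Lemma \ref{le:local}. If $\tau^*=1$, then $g_0\le1$. This completes the proof of Theorem \ref{thm:kl}.

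\subsection{TV distance}
By \eqref{eq:os-up} and \eqref{eq:weight}, $\Delta_n\le\mathsf{A}_n\,\e_Q[u+\frac12\sqrt v]$. We use \eqref{eq:u} and \eqref{eq:v} in the same three cases.
\begin{itemize}
\item In Case I, $W$ is a function of $\bY$, so $u+\frac12\sqrt v=(g_1+\frac12\sqrt{g_2})(W)$. Its mean is $O(n^{-1/2})$ by Lemma \ref{le:local}.
\item In Case II, $\e_Q[u]$ and $\e_Q[v]$ are $O(1)$ by Lemma \ref{le:local}, and $\e_Q[\sqrt v]\le\sqrt{\e_Q[v]}$.
\item In Case III, $u\le1$ and $v\le1$.
\end{itemize}
This completes the proof of Theorem \ref{thm:tv}.

\begin{rem}
The identities \eqref{eq:u}--\eqref{eq:weight} hold for any $\M$ and any $\rho\in[0,\frac12]$ with $G(\rho)<\infty$. Taking $n=b=1$ gives $u,v\le1$, and hence the Gallager-type bound $\Delta\le\frac32\M^{-\rho}e^{G(\rho)}$ of \cite[Theorem 1]{yassaee}.
\end{rem}

\appendices
\section{Proof of Lemma \ref{le:opt}}\label{apx:opt}
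Let $F$ stand for $\Lambda$ or $G$. Given $r$ with $F(r)<\infty$, define $(Q,Z)$ by \eqref{eq:tilt-kl} or \eqref{eq:tilt-tv} with $r$ in place of the maximizer, and let $\kappa(t):=\log\e_Q[e^{tZ}]$. Whenever $F(r+t)$ is defined,
\begin{equation}\label{eq:squeeze}
\kappa(t)\le F(r+t)-F(r)\le\frac{\kappa(at)}{a},
\end{equation}
where $a:=1$ for $\Lambda$ and $a:=1/(1-r-t)\ge1$ for $G$. For $\Lambda$ this is an identity. For $G$, the definitions give
\[
e^{G(r+t)-G(r)}=\e_Q\Big[\frac{N_{r+t}(Y)}{N_r(Y)}\Big]=\e_Q\Big[\e_Q[e^{atZ}|Y]^{1/a}\Big],
\]
and Jensen's inequality moves the power $1/a$ inward or outward.

At $r=0$ we have $\kappa=\Lambda$, so \eqref{eq:squeeze} gives $F(t)\ge tI(X;Y)$ and $F'(0+)=I(X;Y)<R$. By Fatou's lemma, $F$ is lower semicontinuous. Hence $tR-F(t)$ attains a positive maximum at some $r>0$, and this maximum is at most $r(R-I(X;Y))$. This proves the first sentence of the lemma.

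From now on $r$ is the maximizer. Taking $t=-r$ in \eqref{eq:squeeze} shows that $\kappa(-r)<\infty$. Letting $t\uparrow0$ then shows that the left derivative of $F$ at $r$ is $\e_Q[Z]$. By optimality, $\e_Q[Z]\le R$.

\subsection{Proof of item 1}
If $Z$ were constant, \eqref{eq:squeeze} would make $F$ linear. The positive maximum would then be attained only at the right endpoint. If $F(r+t)<\infty$ for some $t>0$, then $\kappa$ is finite on both sides of zero. So $Z$ has all moments, and \eqref{eq:squeeze} gives $F'(r)=\e_Q[Z]$. At an interior maximizer this derivative equals $R$.

\subsection{Proof of item 2}
Let $\xi:=Z-R$. If $\e_Q[\xi]<0$, the claim follows from the law of large numbers. If $\e_Q[\xi]=0$ and $\e_Q[\xi^2]<\infty$, it follows from the central limit theorem, or is trivial when $\xi=0$.

Suppose finally that $\e_Q[\xi]=0$ and $\e_Q[\xi^2]=\infty$. The function $m(s):=\e_Q[e^{-s\xi}]$ is finite on $[0,r]$, with $m(0)=1$ and $m'(0+)=0$. As $s\downarrow0$, $m''(s)=\e_Q[\xi^2e^{-s\xi}]$ tends to infinity. The part of it due to $\xi<0$ stays bounded, and the part due to $\xi\ge0$ is non-increasing in $s$. So $m''(2s)\le2m''(s)$ for small $s$. Integrating twice gives $m(2s)\le1+8(m(s)-1)\le m(s)^8$. For large $n$, choose a small $s>0$ with $m(s)^n=2$. The Cauchy--Schwarz inequality gives
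\[
1=\e_Q[e^{-sS_n}]-1\le\e_Q\big[e^{-sS_n}\one\{S_n\le0\}\big]\le\sqrt{m(2s)^n\,Q[S_n\le0]}\le16\sqrt{Q[S_n\le0]}.
\]

\section{On the necessity of the regularity condition}\label{apx:nec}
This appendix is not used in the proofs of Theorems \ref{thm:kl} and \ref{thm:tv}. Suppose that $\tau^*<1$ (resp.\ $\rho^*<\frac12$) and that \eqref{eq:reg} fails. We claim that
\begin{equation}\label{eq:little-o}
\e_Q[g(S_n-x_n)]=o(n^{-1/2})
\end{equation}
whenever $0\le g(z)\le Ce^{-c|z|}$ and $x_n=O(\log n)$. By Appendix \ref{apx:opt}, $\xi=Z-R$ has a finite mean $\mu\le0$, so there are two possibilities.
\begin{itemize}
\item The variance of $\xi$ is finite and $\mu<0$. Chebyshev's inequality gives $Q[S_n>n\mu/2]=O(1/n)$. Outside this event, $g(S_n-x_n)$ is exponentially small.
\item The variance of $\xi$ is infinite. Let $\xi'$ be an independent copy of $\xi$, and let $\sigma^2(t):=\e_Q[(\xi-\xi')^2\one\{|t(\xi-\xi')|\le1\}]$. As in \eqref{eq:cf1}, $|\varphi(t)|\le\exp(-t^2\sigma^2(t)/6)$, and $\sigma^2(t)\to\infty$ as $t\to0$. For small $\delta$, the integrand of \eqref{eq:fejer} is therefore still dominated, and its modulus tends to zero for each $t\ne0$. The proof of item 1 of Lemma \ref{le:local} now gives \eqref{eq:little-o}.
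\end{itemize}
Using \eqref{eq:little-o} in place of Lemma \ref{le:local} in Section \ref{sec:ach} shows that $\D_n$ (resp.\ $\Delta_n$) is of strictly smaller order than the expression in Theorem \ref{thm:kl} (resp.\ Theorem \ref{thm:tv}).

This situation does occur under the standing assumptions. Let $X$ be uniform on $[0,1]$, and let $Y$ be the string of its first $B$ binary digits, where $B$ is independent of $X$ and $\p[B=k]\propto2^{-k/4}k^{-4}$ for $k\ge1$. Then $\imath(X;Y)=B\log2$ and $\Lambda(t)=G(t)=\log\e[2^{tB}]$. This convex function is finite exactly for $t\le\frac14$, and its left derivative at $\frac14$ is $\zeta(3)\log2/\zeta(4)<1$. For $R=1$ we get $\tau^*=\rho^*=\frac14$ and $\e_Q[Z]<R$.

\begin{thebibliography}{99}
\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, no.~4, 1960.
\bibitem{AW} Y.~Altu\u{g} and A.~B. Wagner, ``Refinement of the random coding bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.
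\bibitem{wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.
\bibitem{HV} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\bibitem{cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{parizi} M.~Bastani Parizi, E.~Telatar, and N.~Merhav, ``Exact random coding secrecy exponents for the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.
\bibitem{YuTan} L.~Yu and V.~Y.~F. Tan, ``R\'enyi resolvability and its applications to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~3, 2019.
\bibitem{yagli} S.~Yagli and P.~Cuff, ``Exact exponent for soft covering,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019.
\bibitem{CGLQ} H.-C. Cheng, L.~Gao, S.-B. Li, and H.~Qiu, ``Exponential analysis for trace-distance errors in quantum information theory,'' arXiv:2611.34468, 2026.
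\bibitem{yassaee} M.~H. Yassaee, ``Almost exact analysis of soft covering lemma via large deviation,'' arXiv:1902.07956, 2019.
\bibitem{hayashi06} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\bibitem{hayashi11} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.
\bibitem{verdu} S.~Verd\'u, ``$\alpha$-mutual information,'' in \emph{Proc. Information Theory and Applications Workshop}, 2015.
\bibitem{klass} M.~J. Klass, ``Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions,'' \emph{Ann. Probab.}, vol.~8, no.~2, 1980.
\bibitem{vBE} B.~von Bahr and C.-G. Esseen, ``Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$,'' \emph{Ann. Math. Statist.}, vol.~36, no.~1, 1965.
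\bibitem{shepp} L.~A. Shepp, ``A local limit theorem,'' \emph{Ann. Math. Statist.}, vol.~35, no.~1, 1964.
\bibitem{stone} C.~Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, 1965.
\bibitem{esseen} C.-G. Esseen, ``On the concentration function of a sum of independent random variables,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~9, 1968.
\end{thebibliography}

\end{document}
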